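# Danzer's problem has a negative answer outside a set of density zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danzer asked whether a subset of $\mathbb R^d$ with $O(T^d)$ points in the ball of radius $T$ can meet every convex set of volume 1. We prove that the answer is no if the points must avoid a suitable set of density zero, a random union of tiny balls with density $T^{-o(1)}$ at distance $T$. This sparsity is best possible short of solving the original problem: with density $T^{-\alpha}$, for any $\alpha>0$, the question is equivalent to Danzer's. We also construct obstacles covering at most 1% of every unit segment for which the optimal growth lies between $T^d(\log T)^{1/3-o(1)}$ and $T^d\log T$. Both results come from a structure theorem valid for all sparse Danzer sets. The problem without obstacles remains open.

## 1. Introduction

Let $d\ge2$. A *Danzer set* is a set $Y\subset\mathbb R^d$ meeting every convex set of volume 1. It has *finite density* if $\#(Y\cap B(0,T))=O(T^d)$. Danzer asked in the 1960s whether such sets exist.

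### Previous results

Bambah and Woods [BW] constructed Danzer sets of growth $T^d\log^{d-1}T$. Solomon and Weiss [SW] obtained $T^d\log T$ from the $\varepsilon$-net theorem [HW], and this is still the record.

The known negative results assume structure on $Y$. Finite unions of grids are not Danzer sets [BW]. Neither are finite unions of cut-and-project sets, nor sets arising from polygonal substitutions [SW]. Solan, Solomon and Weiss [SSW] showed that a Danzer set cannot have boundedly many points in every convex set of volume 1. See [Ad] for a survey.

Superlinear lower bounds are known for $\varepsilon$-nets of suitably chosen finite point sets [Al, PT, HS, BBZ]. To my knowledge, none was known when the ranges are convex sets of given Lebesgue measure and the points may be placed freely in most of space.

### New results

Fix $0<\rho\le1$ and integers $0=\beta_0\le\beta_1\le\cdots$ with $\beta_{j+1}\le\beta_j+1$. Cut the shell $[-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d$ into half-open dyadic cubes of side $2^{\beta_j}$, called *blocks*. Choose one uniform random point in each block, independently. Let $O_\beta$ be the union of the open balls of radius $\rho$ about these points. If $\beta_j\to\infty$, then $O_\beta$ has density zero.

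**Theorem 1.**

(a) *If $\liminf\beta_j/j=0$, then almost surely the following holds for every $v>0$: no set of finite density disjoint from $O_\beta$ meets all convex sets of volume $v$.*

(b) *If $\liminf\beta_j/j>0$ and $\rho$ is small in terms of $d$, then almost surely a Danzer set of finite density disjoint from $O_\beta$ exists if and only if a Danzer set of finite density exists.*

Taking $\beta_j=\lfloor\sqrt j\rfloor$ gives the set in the title. In (a), the set $Y$ is arbitrary and may be chosen with full knowledge of $O_\beta$. In the plane, (a) also excludes dense forests of finite density and optimal visibility $\varepsilon(T)=O(1/T)$ that avoid $O_\beta$, since these meet all convex sets of some fixed area.

For a quantitative bound we use obstacles of all sizes. For every $k\ge0$ and every dyadic cube of side $2^{-k}$, choose an independent uniform point in the cube and take the open ball of radius $\rho2^{-k}/(k+1)^2$ about it. Let $O_*$ be the union of these balls. For small $\rho$, both $O_\beta$ and $O_*$ cover at most 1% of every segment of length at least 1; see (5.1).

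**Theorem 2.** *Let $\rho$ be small in terms of $d$. Almost surely, every Danzer set $Y$ disjoint from $O_*$ satisfies*
$$\#(Y\cap B(0,T))\ge c_d\,T^d\Big(\frac{\log T}{\log\log T}\Big)^{1/3}$$
*for all large $T$. On the other hand, the complements of $O_*$ and of $O_\beta$ each contain a Danzer set of growth $O(T^d\log T)$.*

The underlying structure theorem involves no obstacles. Here is its simplest case; the general form is Lemma 6.

**Theorem 3.** *For every $C_0$ there is $\alpha>0$ such that, for every large power of two $T$, there is a list of at most $\exp(T^{2-2\alpha})$ families of rectangles with the following properties.*

- *Each family consists of at least $T^{2-\alpha}/44$ disjoint rectangles of diameter at most $T^{-\alpha}$.*
- *If $Y\subset[0,T)^2$ has at most $C_0T^2$ points and meets every convex subset of area 1, then $Y$ meets at least 99% of the rectangles of some family on the list.*

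### Method

We approximate $Y$ by a product measure with a short description. If this model leaves each small cell empty with probability at least $q$, it predicts an empty thin parallelogram, and we show that the prediction holds for $Y$ itself. So for a Danzer set, many cells must be almost certainly occupied in the model. There are few models, and random obstacles defeat all of them at once.

The strategy is that of hypergraph containers [BMS, ST], applied to $\varepsilon$-nets in [BS]. The general container theorems deteriorate with the size of the edges, which here can be a power of $T$. We prove a version whose main parameter is the mean number of points of $Y$ in an edge. It combines the boosting proof of the dense model theorem [TTV], sampling as in lower bounds for locally decodable codes [KT], a truncation in the spirit of densification [CFZ], and the Bonferroni inequalities.

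For functions on a finite set, write $f(W)=\sum_{z\in W}f(z)$ and $\langle f,g\rangle=\sum_z f(z)g(z)$. Throughout, $\Gamma=10^4$.

## 2. Containers for sparse hitting sets

Let $V$ be a finite set partitioned into *cells*, and let $V^\circ\subset V$. Let $\mathcal E$ be a finite list of subsets of $V$, called *edges*. The symbols $\mathbb P$ and $\mathbb E$ refer to a uniformly random edge $E$. Let $C\ge1$ be an integer, let $0<q\le1/2$, and suppose that
$$Z\ge(C/q)^{\Gamma C},\qquad |V|,|\mathcal E|\le e^Z,\qquad n\ge Z^{15},\qquad\kappa\le Z^{-\Gamma C}.$$
Assume:

- **(H1)** $\mathbb P(z\in E)\le1/n$ for all $z\in V$.
- **(H2)** $\mathbb P(z,z'\in E)\le\kappa/n$ whenever $z\in V^\circ$ and $z'\in V$ lie in different cells.

Call $(X,D)$ *admissible* if $X\subset V^\circ$ has at most one point in each cell, $D\subset V$, $|X|\le Cn$, $|D|\le n/20$, and $X\cup D$ meets every edge.

**Proposition 4.** *There is a list of at most $\exp(n/Z^2)$ families of cells such that every admissible pair has a family $\mathcal A$ on the list satisfying:*

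1. *$|\mathcal A|\ge n/Z$;*
2. *$X$ meets at least $|\mathcal A|/4$ of its cells;*
3. *$X\cup D$ misses at most $2q|\mathcal A|$ of its cells.*

For the proof, set
$$M=16C,\quad m=10M,\quad r=12M,\quad\theta=(q/2)^{2M},$$
$$\eta=Z^{-4},\quad N=Z^{17},\quad s=\lceil n/Z^{15}\rceil,\quad\lambda=7Cn/s.$$
The hypothesis on $Z$ gives $Z\ge100/\theta$ and $Z\ge2(7M)^r$.

Add one new element $o_c$ for each cell $c$, and let $U=V\sqcup\{o_c\}$. The element $o_c$ will record whether $c$ is occupied. We regard it as belonging to $c$ when speaking of elements in distinct cells, but a sum $f(c)$ does not include it.

### 2.1. Models and tests

A *model* is a function $p:U\to(0,\infty)$. We attach to $p$ a finite set of test functions. Nothing in this subsection depends on $X$ or $D$.

**Types of cells.** A cell is *overfull* if $p(c)>2$. It is *saturated* if $p(c)>1/2$ and $p(o_c)>1-q$. Let $\mathcal A(p)$ be the family of saturated cells. Let $B_0\subset U$ consist of all elements belonging to overfull or saturated cells.

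A cell is *heavy* for an edge $E$ if it is neither overfull nor saturated and $p(E\cap V^\circ\cap c)>1/2$. Otherwise it is *light* for $E$. Put
$$E^*=\{o_c:c\text{ heavy}\}\cup\bigcup_{c\text{ light}}(E\cap V^\circ\cap c),\qquad \bar E=E\cup E^*.$$
If $c$ is heavy for some edge, then $p(c)\le2$. Also $1_{\{c\text{ heavy}\}}\le2p(E\cap V^\circ\cap c)$. Therefore (H1) and (H2) give, for $z,z'\in U$ in distinct cells,
$$\mathbb P(z\in E^*)\le4/n,\qquad\mathbb P(z\in E^*,\ z'\in\bar E)\le16\kappa/n.\tag{2.1}$$

**Words.** A *word* is a sequence of $s$ symbols, each an element of $U$ or a blank. Its *empirical function* assigns to $z\in U$ the number of occurrences of $z$ multiplied by $\lambda$. The remaining objects depend on words, which for now are arbitrary.

Take a word, let $S$ be its set of nonblank symbols, and put
$$\mathcal L=\{E:p(E)\le M,\ E\cap S=\varnothing\}.$$
An edge in $\mathcal L$ has at most $2M$ heavy cells, so
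$$p(\bar E\setminus B_0)\le3M\qquad(E\in\mathcal L).\tag{2.2}$$

**Kernels.** A *kernel of order $k$* is a function $\psi(E;z,z_1,\dots,z_k)\in[-1,1]$ which vanishes unless $E\in\mathcal L$, $z\in E^*$, all $z_i\in\bar E$, and $z,z_1,\dots,z_k$ lie in distinct cells. Define
$$\psi[f_1,\dots,f_k](z)=n\,\mathbb E\sum_{z_1,\dots,z_k}\psi(E;z,z_1,\dots,z_k)\prod_i f_i(z_i).$$

For $0\le j<r$, let $\chi_j$ be the indicator that $E\in\mathcal L$ and that $z,z_1,\dots,z_j$ lie in $E^*$ and in distinct cells. Let $\chi'_j$ be the same indicator with one further variable, required to lie in $E$ and in yet another cell.

Let $\widehat\Phi_j\ge0$ be the sum of $\chi_j[\cdots]$ and $\chi'_j[\cdots]$ with the empirical function of a word in each slot. Put
$$B_{j+1}=B_j\cup\{\widehat\Phi_j>Z^2\},\qquad B=B_r,\qquad p'=p1_{U\setminus B}.$$

**Sieve polynomials.** For an edge $E$ and a function $f$ on $U$, put $t_c=f(E^*\cap c)$ for light cells $c$, and
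$$H_E(f)=\prod_{c\text{ heavy}}(1-f(o_c)),\qquad\pi_E(f)=\prod_{c\text{ light}}(1-t_c).$$
Let $P_k=\sum_{i\le k}(-1)^ie_i$, where $e_i$ is the $i$th elementary symmetric polynomial. Define
$$F_E(f)=H_E(f)\,P_{m-1}\big((t_c)_{c\text{ light}}\big).$$
For $y\in E$ in a light cell, define
$$F_{E,y}(f)=H_E(f)\,P_m\big((t_c)_{c\text{ light},\ y\notin c}\big).$$
For all other $y$, put $F_{E,y}=0$. When $E\in\mathcal L$, these polynomials have degree at most $2M+m=r$ and coefficients in $\{0,\pm1\}$. Each monomial involves elements of $E^*$ in distinct cells.

Take $f=p'$ and $E\in\mathcal L$. Then $t_c\le1/2$ and $\sum t_c\le M$, so $\pi_E(p')\ge4^{-M}$. Also $H_E(p')\ge q^{2M}$. Hence
$$\omega(E)=\frac{\theta\,1_{\mathcal L}(E)}{H_E(p')\,\pi_E(p')}\in[0,1].$$
For $0\le j<r$, let $\psi_j(E;z,z_1,\dots,z_j)$ be $\omega(E)$ times the coefficient of $f(z)f(z_1)\cdots f(z_j)$ in $F_E$. Define $\psi'_j(E;z,z_1,\dots,z_j,y)$ in the same way from $F_{E,y}$. These are kernels, and
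$$|\psi_j|\le\chi_j,\qquad|\psi'_j|\le\chi'_j.\tag{2.3}$$

**Tests.** Let $\mathcal G(p)$ consist of the following functions $U\to[-1,1]$, for all choices of words.

- The indicators of $U$, of the union of the overfull cells, of the union of the saturated cells, of $\{o_c:c\in\mathcal A(p)\}$, and of $B\setminus B_0$. The two unions are subsets of $V$.
- The functions $Z^{-2}\widehat\Phi_j1_{U\setminus B_{j+1}}$.
- The functions $Z^{-2}\operatorname{clip}(\widehat\Phi)1_{U\setminus B}$. Here $\widehat\Phi$ is $\psi_j[\cdots]$ or $\psi'_j[\cdots]$ evaluated on empirical functions, and clip is truncation to $[-Z^2,Z^2]$.

A test is specified by one of at most $4r$ labels and at most $(r+1)^2$ words. Since $\log(|U|+1)\le2Z$ and $s\le2n/Z^{15}$,
$$2|\mathcal G(p)|+1\le\exp(n/Z^{12}).\tag{2.4}$$

### 2.2. Finding a model

Fix an admissible pair. Let $x$ be the indicator of $X\cup\{o_c:c\text{ meets }X\cup D\}$, so that $x(U)\le3Cn$.

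Start with $p\equiv1/|U|$. If $\langle x-p,g\rangle>\eta n$ for some $g\in\pm\mathcal G(p)$, replace $p$ by $p(1+\xi g)$, where $\xi=\eta/(6C)$. Repeat while possible.

The potential $p(U)-\langle x,\log p\rangle$ is nonnegative and is initially at most $7CZn$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, each step lowers it by at least
$$\xi\eta n-3Cn\xi^2=\eta^2n/(12C).$$
So the process stops within $Z^{10}$ steps. The final model satisfies
$$|\langle x-p,g\rangle|\le\eta n\qquad\text{for all }g\in\mathcal G(p).\tag{2.5}$$
By (2.4), at most $\exp(n/Z^2)$ models can be reached in $Z^{10}$ steps. Their families $\mathcal A(p)$ form our list.

It suffices to prove $|\mathcal A(p)|\ge n/Z$. Indeed, writing $\mathcal A=\mathcal A(p)$, (2.5) then shows that $X$ meets at least $|\mathcal A|/2-\eta n\ge|\mathcal A|/4$ of its cells. It also shows that $X\cup D$ meets at least $(1-q)|\mathcal A|-\eta n\ge(1-2q)|\mathcal A|$ of them.

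Assume from now on that $|\mathcal A(p)|<n/Z$. Since (2.5) holds for all words, we may now choose words depending on $X$ and $D$.

### 2.3. Sampling

Take $s$ independent uniform samples from $X\cup D$. They miss a given edge containing more than $N$ points of $X\cup D$ with probability at most $\exp(-Ns/(2Cn))<e^{-Z}$. So we can choose $S$ to meet all such edges.

By (2.5), $p(U)\le4Cn$. By (H1) and Markov's inequality,
$$\mathbb P(\mathcal L)\ge1-4C/M-s/n\ge1/2.\tag{2.6}$$

Call $f\ge0$ *tame* if $f(U)\le7Cn$ and $f(\bar E)\le2N$ for all $E\in\mathcal L$. By (2.2) and the choice of $S$, the function $1_D$ is tame, and so is every $f$ with $0\le f\le(x+p)1_{U\setminus B_0}$.

**Lemma 5.** *Let $\psi$ be a kernel of order $k\le r$, and let $f_1,\dots,f_k$ be tame. There are empirical functions $\hat f_1,\dots,\hat f_k$ such that*
$$\big\langle x+p,\ |\psi[f_1,\dots,f_k]-\psi[\hat f_1,\dots,\hat f_k]|\big\rangle\le\eta n.$$

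*Proof.* Choose all symbols independently, each symbol of the $i$th word being $y$ with probability $f_i(y)/(7Cn)$. Then $\hat f_i(y)$ has mean $f_i(y)$, and $\hat f_i(y)\hat f_i(y')$ has mean
$$(1-1/s)f_i(y)f_i(y')+\lambda1_{y=y'}f_i(y).$$
Fix $z$. The estimator $\psi[\hat f_1,\dots,\hat f_k](z)$ is unbiased. Expanding its second moment bounds its variance by
$$\sum_{\varnothing\ne J\subset\{1,\dots,k\}}\lambda^{|J|}\sum_{(z_i)_{i\in J}}G_J^2\prod_{i\in J}f_i(z_i),$$
where
$$G_J=n\,\mathbb E\sum_{(z_i)_{i\notin J}}|\psi(E;z,z_1,\dots,z_k)|\prod_{i\notin J}f_i(z_i).$$
For $J\neq\varnothing$, the two bounds in (2.1) give
$$G_J\le16\kappa(2N)^k,\qquad\sum_{(z_i)_{i\in J}}G_J\prod_{i\in J}f_i(z_i)\le4(2N)^k.$$
So the variance is at most
$$64\kappa(8\lambda N^2)^k\le64\kappa Z^{50r}\le\big(\eta/(7C)\big)^2.$$
Since $(x+p)(U)\le7Cn$, the quantity in the lemma has mean at most $\eta n$. ∎

### 2.4. The discarded set is small

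We choose the words defining $\widehat\Phi_0,\widehat\Phi_1,\dots$ in turn. Once $B_j$ is defined, put
$$u_j=(x+p)1_{U\setminus B_j},\qquad\Phi_j=\chi_j[u_j,\dots,u_j]+\chi'_j[u_j,\dots,u_j,1_D].$$
By Lemma 5, choose words with
$$\langle x+p,|\Phi_j-\widehat\Phi_j|\rangle\le2\eta n.\tag{2.7}$$

Define
$$\mu_j=\mathbb E\Big[1_{\mathcal L}\sum_{z_1,\dots,z_j}(1+\nu)\prod_i u_j(z_i)\Big].$$
The sum is over tuples in $E^*$ lying in distinct cells, and $\nu$ counts the points of $D\cap E$ outside these cells. Then $\mu_0\le2$. From the definitions and (2.2),
$$n\mu_{j+1}\le\langle u_{j+1},\Phi_j\rangle,\qquad\langle p1_{U\setminus B_0},\Phi_j\rangle\le3Mn\mu_j.$$
In the first inequality, replace $\Phi_j$ by $\widehat\Phi_j$ using (2.7). Then replace $x$ by $p$ using (2.5), and return to $\Phi_j$. This gives
$$\mu_{j+1}\le6M\mu_j+(Z^2+6)\eta,$$
so $\mu_j\le2(7M)^j$. It follows that
$$p(B_{j+1}\setminus B_j)\le Z^{-2}\langle p1_{U\setminus B_0},\widehat\Phi_j\rangle\le(7M)^{j+1}n/Z^2.$$
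Summing gives $p(B\setminus B_0)\le n/Z$, and (2.5) gives $x(B\setminus B_0)\le2n/Z$.

There are at most $\eta n$ overfull cells, by (2.5) and $x(c)\le1$. There are fewer than $n/Z$ saturated cells, by assumption. Each cell contributes at most 2 to $x(B_0)$. Hence
$$x(B)\le5n/Z.\tag{2.8}$$

### 2.5. The sieve

Put $x'=x1_{U\setminus B}$ and
$$Q(f)=\mathbb E\Big[\omega(E)\Big(F_E(f)-\sum_{y\in D}F_{E,y}(f)\Big)\Big].$$
We use the Bonferroni inequalities. For $t_c\in[0,1]$, the number $P_k(t)$ is a lower bound for $\prod(1-t_c)$ when $k$ is odd and an upper bound when $k$ is even. The error is at most $(\sum t_c)^{k+1}/(k+1)!$. Note that $m$ is even.

**$Q(p')$ is large.** Let $E\in\mathcal L$ and $f=p'$. The errors for $k=m-1$ and $k=m$ are at most $M^m/m!\le4^{-M-1}\le\pi_E/4$. Omitting one light cell at most doubles $\pi_E$. Thus $F_E\ge\frac34H_E\pi_E$ and $F_{E,y}\le\frac94H_E\pi_E$. By (2.6) and $\mathbb E|D\cap E|\le1/20$,
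$$Q(p')\ge\theta\Big(\frac38-\frac9{80}\Big)\ge\frac\theta4.\tag{2.9}$$

**$Q(x')$ is small.** For $f=x'$, all $t_c$ and $f(o_c)$ are 0 or 1. The quantity $F_E-\sum_{y\in D}F_{E,y}$ is therefore at most 1. It is positive only if $x'(E^*)=0$ and no point of $D\cap E$ lies in a light cell.

If in addition $x(E^*\cap B)=0$, then the heavy cells contain no point of $X\cup D$, and $E$ contains no such point in a light cell. This is impossible, since $X\cup D$ meets $E$. By (2.1) and (2.8),
$$Q(x')\le\mathbb E\,x(E^*\cap B)\le20/Z.\tag{2.10}$$

**The two values are close.** The homogeneous part of $Q(f)$ of degree $j+1$ is
$$\frac{\big\langle f,\ \psi_j[f,\dots,f]-\psi'_j[f,\dots,f,1_D]\big\rangle}{(j+1)!\,n}.$$
Both terms come from symmetric multilinear forms in their $j+1$ copies of $f$. Replace $x'$ by $p'$ one slot at a time. Each replacement changes a term by $\pm\langle x'-p',\Phi\rangle/((j+1)!\,n)$, where $\Phi$ is $\psi_j$ or $\psi'_j$ evaluated on tame functions. Since $x',p'\le u_j$, (2.3) gives $|\Phi|\le\Phi_j$.

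Let $\widehat\Phi$ approximate $\Phi$ as in Lemma 5. Outside $B$ we have $\widehat\Phi_j\le Z^2$, and hence
$$|\Phi-\operatorname{clip}(\widehat\Phi)|\le|\Phi-\widehat\Phi|+|\Phi_j-\widehat\Phi_j|.$$
Now (2.5) and (2.7) give $|\langle x'-p',\Phi\rangle|\le(Z^2+3)\eta n$. Summing over all replacements,
$$|Q(x')-Q(p')|\le2e(Z^2+3)\eta\le1/Z.$$

With (2.9) and (2.10), this gives $\theta/4\le21/Z$, contradicting $Z\ge100/\theta$. Proposition 4 is proved. ∎

## 3. Application to convex sets

Let $T,A\ge1$ be powers of two, let $C\ge1$ be an integer, and let $0<q\le1/2$. Given $Z$, let $R$ be the least power of two with $R\ge42Z^{\Gamma C}$. Put
$$n=\frac{T^2}{44A},\qquad I=120C,\qquad\delta_i=R^{-2i},\qquad\delta=\delta_{I+1}.$$
Assume
$$Z\ge(C/q)^{\Gamma C},\qquad Z\ge4\log T,\qquad n\ge Z^{15},\qquad4A\le\delta T.\tag{3.1}$$
Since $R\le Z^{2\Gamma C}$, we have
$$1/\delta\le Z^{500\Gamma C^2}.\tag{3.2}$$
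A set is *$w$-separated* if its points are at sup-norm distance at least $w$ from one another.

**Lemma 6.** *There is a list of at most $\exp(2n/Z^2)$ families with the following properties. Each family consists of at least $n/Z$ cells cut out of $[0,T)^2$ by one square grid of mesh $\delta_i$, for some $1\le i\le I$.*

*Suppose that $Y\subset[0,T)^2$ has at most $Cn$ points and meets every convex subset of area $A$. Let $Y_{\rm bad}\subset Y$ have no $\delta$-separated subset with more than $n/60$ points. Then, for some $\mathcal A$ on the list, $Y$ misses at most $2q|\mathcal A|$ cells and $Y\setminus Y_{\rm bad}$ meets at least $|\mathcal A|/4$ cells.*

*Proof.* **The scale.** Choose nested sets $Y_1\subset\dots\subset Y_{I+1}$, with $Y_i$ a maximal $\delta_i$-separated subset of $Y$. For some $i\le I$,
$$|Y_{i+1}\setminus Y_i|\le Cn/I=n/120.$$
Put $w=\delta_{i+1}$ and $G=T/w$. Cut the square into half-open *pixels* of side $w$, indexed by $V=\{0,\dots,G-1\}^2$.

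**The cells.** Group the pixels into cells of $R^2\times R^2$ pixels, using a grid shifted by $(t,t)$ with $0\le t<R^2$. Each cell contains at most one point of $Y_i$. Let $V^\circ$ consist of the pixels $(u,v)$ for which $u-t$ and $v-t$ both lie in $[R,R^2-R)$ modulo $R^2$.

A given pixel lies outside $V^\circ$ for at most $4R$ shifts. So we may choose $t$ such that at most $4Cn/R\le n/60$ points of $Y_i$ have their pixel outside $V^\circ$.

Let $X$ consist of the pixels in $V^\circ$ containing a point of $Y_i\setminus Y_{\rm bad}$. Let $D$ consist of the other pixels containing a point of $Y_{i+1}$. Then $|X|\le Cn$ and $|D|\le n/120+n/60+n/60\le n/20$.

**The edges.** Put $\ell=2A/w^2$, which is at most $G/2$ by (3.1). For
$$u_0\in\{0,\ell,\dots,G-\ell\},\quad v_0\in\{0,\dots,G/2-1\},\quad a\in\{0,1/\ell,\dots,1-1/\ell\},$$
define the edge
$$E=\{(u,v)\in V:\ u_0\le u<u_0+\ell,\ |v-v_0-a(u-u_0)|\le5\}.$$
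There are $G^2/2$ edges, and $G^2\le T^4\le e^Z$.

In pixel coordinates, consider the real parallelogram
$$u_0+1\le u\le u_0+\ell-1,\qquad0\le v-v_0-a(u-u_0)\le1.$$
It lies in the square and has actual area $(\ell-2)w^2\ge A$, so it contains a point of $Y$. Some point of $Y_{i+1}$ lies at distance less than $w$ from this point, and its pixel belongs to $E$. Thus $(X,D)$ is admissible.

A pixel lies in at most 11 edges of each slope. Hence $\mathbb P(z\in E)\le22\ell/G^2=1/n$, which is (H1).

Two pixels as in (H2) are at distance at least $R$. If they share an edge of slope $a$, then $|\Delta v-a\Delta u|\le10$ and $R/2\le|\Delta u|\le\ell$. This allows at most $20\ell/|\Delta u|+1\le42\ell/R$ slopes. So (H2) holds with $\kappa=42/R$.

Apply Proposition 4 for each pair $(i,t)$ and combine the lists, keeping only families with at least $n/Z$ cells. The number of pairs is $IR^2\le T\le\exp(n/Z^2)$. ∎

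Theorem 3 follows with $A=1$, $C=\lceil44C_0\rceil$, $q=1/200$, $Y_{\rm bad}=\varnothing$, and $Z=T^\alpha$ for $\alpha=1/(1000\Gamma C^2)$.

## 4. The lower bounds

We use the following form of Chernoff's inequality. If independent variables take values in $[0,L]$ and their sum has mean $\mu$, then
$$\Pr(\text{sum}\le\mu/2)\le e^{-\mu/(8L)}.\tag{4.1}$$

To pass to the plane, cut a dyadic cube of side $T$ into *plates*. A plate is the product of a square of side $T$ with a dyadic cube $W\subset\mathbb R^{d-2}$ of side $\sigma$. When $d=2$ there is one plate.

Suppose that $Y$ meets all convex sets of volume $v$ and has at most $C_0T^d$ points in the cube. Put $A=v\sigma^{2-d}$. Some plate contains at most $44vC_0n$ points of $Y$. Their planar projection $Y'$ meets every convex subset of the square of area $A$.

For a planar cell $c$, call the minimal corner of $c\times W$ its *anchor*.

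### Proof of Theorem 1(a)

We may fix a power of two $v\ge1$ and an integer $C_0\ge1$. Put $C=44vC_0$. Let $T=2^j$ run through a subsequence along which $b=2^{\beta_j}=T^{o(1)}$.

Consider sets $Y$ which avoid $O_\beta$, meet all convex sets of volume $v$, and have at most $C_0T^d$ points in $[T,2T)^d$. We show that the existence of such a set implies an event whose probability tends to zero. Taking a countable union over $v$ and $C_0$ then proves the theorem.

Fix a dyadic $\sigma\le\rho/(2d)$. Choose a plate and its projected set $Y'$ as above. Put $q_0=(\sigma/b)^d$ and $q=q_0/32$, so $q=T^{-o(1)}$.

**Crowded blocks.** Let $L=10^4\Gamma C^2$, and put $Z_t=T^{L^{t-I-1}}$ for $1\le t\le I+1$. For $t\le I$ and $Z=Z_t$, (3.2) gives $1/\delta\le Z_{t+1}^{1/20}$. Conditions (3.1) hold for large $T$.

The blocks meeting the plate project to squares of side $b$, which we also call blocks. Choose $t\le I$ such that the blocks containing more than $Z_t^{1/4}$ but at most $Z_{t+1}^{1/4}$ points of $Y'$ together contain at most $Cn/I=n/120$ points. Set $Z=Z_t$. Let $Y_{\rm bad}$ consist of the points of $Y'$ in blocks containing more than $Z^{1/4}$ points.

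At most $Cn/Z_{t+1}^{1/4}$ blocks contain more than $Z_{t+1}^{1/4}$ points. A $\delta$-separated set has at most $(b/\delta)^2\le b^2Z_{t+1}^{1/10}$ points in each of them. For large $T$, this is at most $n/120$ points in total. So Lemma 6 applies and gives a family $\mathcal A$.

Assign each cell to the block containing its anchor. The cells assigned to one block lie in a union of four blocks, so at most $4Z^{1/4}$ of them meet $Y'\setminus Y_{\rm bad}$. Form $\mathcal A'$ by deleting all cells assigned to blocks that receive more than $32Z^{1/4}$ cells.

At most $|\mathcal A|/8$ deleted cells meet $Y'\setminus Y_{\rm bad}$. Hence
$$|\mathcal A'|\ge|\mathcal A|/8\ge n/(8Z).$$
The set $Y'$ misses at most $2q|\mathcal A|\le q_0|\mathcal A'|/2$ cells of $\mathcal A'$. Note that $\mathcal A'$ is determined by $\mathcal A$.

**The obstacles.** Call a cell *killed* if the random point of its block falls in the dyadic $\sigma$-cube containing its anchor. This has probability $q_0$. For large $T$, cells have side at most $\sigma$. A killed cell then has $c\times W\subset O_\beta$, so $Y'$ misses it. Thus at most $q_0|\mathcal A'|/2$ cells of $\mathcal A'$ are killed.

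Fix a plate, a value of $t$, and a listed family with $|\mathcal A'|\ge n/(8Z)$. By (4.1), the probability that so few cells are killed is at most
$$\exp\Big(-\frac{q_0n}{2048Z^{5/4}}\Big)\le\exp(-n/Z^{3/2}).$$
The lists do not depend on the obstacles. There are at most $T^d$ plates, so the total probability is at most
$$T^d\sum_{t\le I}\exp\big(2n/Z_t^2-n/Z_t^{3/2}\big).$$
This tends to zero. ∎

### Proof of the lower bound in Theorem 2

Let $T$ be a large power of two, and let $h$ be the least power of two with $h\ge(\log T)^3$. Put
$$C=\Big\lfloor c\Big(\frac{\log T}{\log\log T}\Big)^{1/3}\Big\rfloor,\qquad q_0=h^{-d},\qquad q=q_0/4,\qquad Z=h^{2d\Gamma C}.$$
By (3.2), $\log(1/\delta)=O_d(C^3\log\log T)$. Choose $c=c(d)>0$ so that $1/\delta\le T^{1/(2d)}$. Use plates with $\sigma=\delta$ and $v=1$. Then $A\le T^{1/2}$, and (3.1) holds for large $T$.

Suppose that a Danzer set avoids $O_*$ and has at most $CT^d/44$ points in $[0,T)^d$. Apply Lemma 6 to a projected set $Y'$ with $Y_{\rm bad}=\varnothing$. We obtain a family $\mathcal A$ of mesh $\delta_i$, of which $Y'$ misses at most $q_0|\mathcal A|/2$ cells.

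Use only the obstacles of the generation $k$ with $2^{-k}=h\delta_i$. Here $0\le k\le\log_2T$. For large $T$, their radius $\rho h\delta_i/(k+1)^2$ exceeds $2d\delta_i$.

Assign each cell to the generation-$k$ cube containing its anchor. Call the cell killed if the random point of that cube lies in the dyadic $\delta_i$-cube containing the anchor. This has probability $q_0$, and $Y'$ misses every killed cell. Each cube receives at most $4h^2$ cells.

For a fixed plate and family, (4.1) bounds the probability of killing at most $q_0|\mathcal A|/2$ cells by
$$\exp\Big(-\frac{q_0n}{32h^2Z}\Big)\le\exp(-n/Z^{3/2}).$$
There are at most $T^{2d}$ plates. The total probability is at most
$$T^{2d}\exp(2n/Z^2-n/Z^{3/2}),$$
which is summable over powers of two $T$.

By Borel–Cantelli, almost surely every Danzer set avoiding $O_*$ has more than $CT^d/44$ points in $[0,T)^d$ for all large powers of two $T$. The bound for balls follows by monotonicity. ∎

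## 5. The constructions

A segment of length $L$ comes within distance $2^{-k}$ of $O_d(1+2^kL)$ dyadic cubes of side $2^{-k}$. Summing the diameters of the relevant balls shows that, for $O=O_\beta$ or $O=O_*$,
$$\operatorname{length}(\text{segment}\cap O)\le C_d\,\rho\,(1+L).\tag{5.1}$$

We need a standard discretization. Boxes may have any orientation.

**Lemma 7.** *There are families $\mathcal K_j$, $j\ge0$, each of at most $2^{O_d(j+1)}$ boxes of volume at least $c_d>0$, such that every convex set of volume 1 contains one of these boxes. The boxes of $\mathcal K_j$ lie in $\{|x|\le2^j\}$, and for $j\ge1$ also in $\{|x|>2^{j-2}\}$.*

*Proof.* A convex set $K$ of volume 1 is bounded. Take the least $j\ge0$ with $K\subset\{|x|\le2^j\}$. If $j\ge1$, shrink $K$ by the factor $1/8$ about one of its points of norm greater than $2^{j-1}$. The result lies in $K$ and in the required annulus.

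By John's theorem it contains a box with volume bounded below in terms of $d$. The sides of this box lie between $2^{-O_d(j+1)}$ and $2^{j+1}$. Halve the box about its centre. Then round its centre, sides and orientation with precision $2^{-O_d(j+1)}$. The rounded box lies in the original box and comes from a list of the stated size. ∎

Integrate (5.1) along the longest side of a box. If $\rho$ is small in terms of $d$, at least half the volume of each box in $\bigcup\mathcal K_j$ lies outside $O$.

### Proof of the upper bound in Theorem 2

For each $j$, choose $O_d(2^{dj}(j+1))$ independent uniform points in $B(0,2^j)$. With a suitable constant, a union bound shows that with positive probability they meet $K\setminus O$ for every $K\in\mathcal K_j$. Fix such a choice, and keep only the points lying in one of these sets. The union over $j$ is a Danzer set avoiding $O$, of growth $O(T^d\log T)$. ∎

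### Proof of Theorem 1(b)

One implication is trivial. For the other, suppose that a Danzer set of finite density exists, and that $\beta_j\ge\alpha j$ for large $j$. Fix an integer $m$, large in terms of $\alpha$ and $d$. By rescaling, choose a deterministic set $Y$ of finite density meeting all convex sets of volume $v$, where $v$ is small in terms of $m$ and $d$.

Let $K\in\mathcal K_j$ with $j$ large, and let $L$ be its longest side. The blocks within distance 1 of $K$ have sides between $b$ and $O_d(b)$, for a power of two $b\ge2^{\alpha j-O_d(1)}$. Let $C'$ be large in terms of $d$.

*Case 1: $L\ge C'mb$.* Cut $K$ across its long axis into $2m$ equal pieces, and choose a point of $Y$ in every second piece. No block is within distance $\rho$ of two chosen points. So the $m$ events that these points lie in $O_\beta$ are independent, and each has probability $O_d(b^{-d})$. For large $m$, the probability that all occur is summable over all boxes in this case.

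*Case 2: $L<C'mb$.* The box meets $O_d((1+L/b)^d)$ obstacle balls, hence $O_{d,m}(1)$ of them. Their projections cover at most half of its long axis. For $L\le b$ this holds because $\rho$ is small, and for $L>b$ because $b$ is large. So $K\setminus O_\beta$ contains a box of volume at least $v$, which meets $Y$.

By Borel–Cantelli, $Y\setminus O_\beta$ almost surely meets all but finitely many boxes in $\bigcup\mathcal K_j$. Add one point of $K\setminus O_\beta$ for each exception $K$. The result is a Danzer set of finite density avoiding $O_\beta$. ∎

## 6. What remains open

Theorem 3 confines any solution of Danzer's problem in the plane to nearly filling one of a short list of patterns. Obstacles destroy every pattern on the list, but the argument does not exclude such a pattern in unobstructed space. By Theorem 1(b), extending Theorem 1(a) to polynomially sparse obstacles would settle Danzer's problem itself. It is also open whether the exponent $1/3$ in Theorem 2 can be raised to 1.
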